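# Two commuting q-oscillators: a short proof of the Schmüdgen–Wagner classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen and Wagner classified the well-behaved representations of five cross product \*-algebras associated with $U_q(\mathrm e_2)$ and $U_q(\mathrm{su}_{1,1})$, and identified the Heisenberg representations. We give a single short proof for all five algebras. One substitution reduces them to two commuting $q$-oscillators, and one spectral decomposition yields all eighteen series. In the Heisenberg representations the two oscillators are left and right multiplication.

## 1. Known results and what is new

The main result of [SW] classifies the well-behaved representations of the cross products

- of $U_q(\mathrm e_2)$ with the quantum plane and with $E_q(2)$;
- of a subalgebra $\mathcal U_0\subset U_q(\mathrm e_2)$ with the quantum plane;
- of $U_q(\mathrm{su}_{1,1})$ with the quantum disc and with $SU_q(1,1)$.

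It lists eighteen series, decides equivalence and irreducibility, constructs invariant positive functionals, and locates their Heisenberg representations in the list. These statements are Theorems 1 and 2 below.

The proof in [SW] is the only one I know. It treats the algebras one by one. In each case it repeatedly splits the Hilbert space by two structure lemmas, one quoted from [KW], and solves for the remaining generators on the pieces. The Heisenberg representations are also computed case by case, with the module-algebra verifications omitted. A general framework for such problems is the orbit method [OS, OT, SS], which is applied to a single $q$-oscillator in [DS].

**What is new** is the proof, which has three ingredients.

1. The same substitution (6) decouples all the algebras. The two groups only contribute an extra unitary, and the $\mathcal U_0$ case reduces to the plane.
2. All representations come from one partition of a joint spectrum. No structure lemma, iteration or imprimitivity theorem is needed.
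3. In a Heisenberg representation the second oscillator is right multiplication. This gives both the module-algebra structure and the identification of the representation.

The analytic tools are the spectral theorem and elementary facts on closed operators. Section 7 translates our list into that of [SW] and corrects one printed parameter.

**Credit.** The idea of decoupling is Fiore's [F]. The element $N$ below, the element $s$ in the $\mathrm{su}_{1,1}$ cases (up to sign), and the ideas of the two kernel arguments are from [SW]. Cross-sections of orbits are standard in the orbit method. For the disc, the inner form of the action and the quantum trace are in [KW]. The enveloping algebras are treated as one family in [DC]. Everything we use from these sources is proved here.

## 2. The classification theorem

### The algebras

Fix $0<q<1$ and $\kappa\in\{0,1\}$, and put $\gamma=(1-q^2)^{-1}$, $\nu=q^{1/2}\gamma$. The Hopf \*-algebra $U$ is generated by $G$ and an invertible hermitian $K$, with
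$$KG=qGK,\qquad [G^*,G]=\kappa q\gamma\,(K^{-2}-K^2),\tag{1}$$
and $\Delta K=K\otimes K$, $\Delta G=G\otimes K+K^{-1}\otimes G$. Its antipode satisfies $S(G)=-qG$ and $S(G^*)=-q^{-1}G^*$. For $\kappa=0$ this is $U_q(\mathrm e_2)$, with $G=F=E^*$. For $\kappa=1$ it is $U_q(\mathrm{su}_{1,1})$, with $G=E=-F^*$.

The coordinate algebras $\mathcal O$ are the following right $U$-module \*-algebras. We write $\theta(x)=x\triangleleft K^{-1}$, so that $\theta(x^*)=\theta^{-1}(x)^*$.

**Plane** ($\kappa=0$):
$$z^*z=q^2zz^*,\quad \theta z=q^{-1}z,\quad z\triangleleft G=q^{-1/2},\quad z^*\triangleleft G=0.$$

**Disc** ($\kappa=1$):
$$z^*z-q^2zz^*=1-q^2,\quad \theta z=qz,\quad z\triangleleft G=-q^{1/2}z^2,\quad z^*\triangleleft G=q^{1/2}.$$

**Groups** ($E_q(2)$ for $\kappa=0$, and $SU_q(1,1)$ for $\kappa=1$):
$$cc^*=c^*c,\quad ac=qca,\quad ac^*=qc^*a,\quad a^*a=1+\kappa c^*c,\quad aa^*=1+\kappa q^2c^*c,\tag{2}$$
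$$\theta a=q^{1/2}a,\quad \theta c=q^{-1/2}c,\quad a\triangleleft G=c^*\triangleleft G=0,\quad c\triangleleft G=a,\quad a^*\triangleleft G=\kappa qc^*.$$
For $E_q(2)$, the generators in [SW] are $v=a^*$ and $n=c$, and $z=a^*c$ generates a copy of the plane.

The cross product $U\ltimes\mathcal O$ is the \*-algebra generated by $U$ and $\mathcal O$ subject to
$$KxK^{-1}=\theta(x),\qquad KxG-qGxK=x\triangleleft G\qquad(x\in\mathcal O).\tag{3}$$

The fifth algebra, $\mathcal A_0=\mathcal U_0\ltimes\mathcal O(\mathbb C_q)$, is generated inside the cross product of the plane by $z$ and $X=q^{1/2}GK$. Its defining relations are
$$z^*z=q^2zz^*,\quad X^*X=q^2XX^*,\quad zX-q^2Xz=1,\quad Xz^*=q^2z^*X.\tag{4}$$
Whenever $\kappa=0$, put $N=zX-\gamma=q^2(Xz-\gamma)$. By (4), both $z^*$ and $X^*$ commute with $zX$. Hence
$$zN=q^2Nz,\qquad z^*N=Nz^*,\qquad N^*N=NN^*.\tag{5}$$
The generators $K$ and $a$, when present, commute with $N$.

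Whenever the required inverse exists, define
$$t=z\ \ \text{(disc)},\qquad t=q^{-1}z^{-1}\ \ \text{(plane)},\qquad t=ac^{-1}\ \ \text{(groups)}.$$
The last two definitions agree for $E_q(2)$. Define $s$ by
$$\boxed{\,G=\nu\,(tK^{-1}-Ks^*)\,}\tag{6}$$

### Well-behaved representations

Let $\pi$ be a \*-representation on a dense subspace $\mathcal D$ of a Hilbert space $\mathcal H$. For $SU_q(1,1)$ we use the following part of the domain assumption in [SW, §4.2].

**(W0)** $\mathcal D=\ker\pi(c)+\pi(c^*c)\mathcal D$.

This kernel is zero. Indeed, $c$ and $c^*$ have the same kernel, and it is invariant under $K$ and $G$ because $c^*G=q^{-1/2}Gc^*$. So $a=KcG-qGcK$ vanishes on it, whereas $a^*a\ge1$. Thus (W0) makes $c$ and $c^*$ bijective, and we adjoin their inverses to the algebra.

Consider these lists of elements.

| algebra | $Z$ | $Y$ |
|---|---|---|
| $\mathcal A_0$ | $z,N$ | $z^*z,\ N^*N$ |
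| plane | $z,N$ | $z^*z,\ N^*N,\ K$ |
| $E_q(2)$ | $z,N,a$ | $z^*z,\ N^*N,\ K$ |
| disc | $z,s$ | $z^*z-1,\ s^*s-1,\ K$ |
| $SU_q(1,1)$ | $a,c,s$ | $c^*c,\ s^*s-1,\ K$ |

By the relations above and Lemma 2 below, each pair $y\in Y$, $x\in Z$ satisfies a relation $yx=pxy$ with $p>0$. We regard $Y$ as a family of operators by reading $K$ as its closure and $x^*x$ as the self-adjoint operator $\bar x^*\bar x$.

Call $\pi$ *well-behaved* if the following hold, together with (W0) for $SU_q(1,1)$.

**(W1)** The operators in $Y$ are self-adjoint and strongly commute.

**(W2)** Each of these relations holds strongly: $f(y)\bar x\subset\bar xf(py)$ for all bounded Borel functions $f$.

These are instances of the regularity assumptions in [SW, §1].

For any finite strongly commuting self-adjoint family $Y$, let $P_j$ be the joint spectral projection of the set where every coordinate is zero or has modulus in $[1/j,j]$. Put
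$$\mathcal D[Y]=\bigcup_jP_j\mathcal H.$$
This space is dense, and every injective member of $Y$ is bijective on it.

### The models

Put
$$\Omega_-=\{-1\},\quad\Omega_0=\{0\},\quad\Omega_+=(q^2,1],\qquad I_-=\mathbb N_0,\quad I_0=I_+=\mathbb Z.$$
A model has a *type* $(\sigma_1,\sigma_2)\in\{-,0,+\}^2$ taken from the following table.

| algebra | types | interval $L$ | exceptional type |
|---|---|---|---|
| plane | $(+,+),(+,0)$ | $(0,\infty)$ | $(+,0)$: $s=0$ |
| $E_q(2)$ | $(+,+),(+,0)$ | $(q^{1/2},1]$ | $(+,0)$: $s=0$ |
| $SU_q(1,1)$ | $(+,-),(+,+),(+,0)$ | $(q^{1/2},1]$ | $(+,0)$: $s=Vu^2$ |
| disc | all nine | $(q,1]$ if some $\sigma_i=0$, otherwise $(0,\infty)$ | $(0,0)$: $s=Vt^*$ |

Its *parameters* are strongly commuting self-adjoint operators $A,B,H$ on a Hilbert space $\mathcal H_0$, with joint spectral measure carried by
$$\Omega=\Omega_{\sigma_1}\times\Omega_{\sigma_2}\times\{\chi\in\mathbb R:|\chi|\in L\}.$$
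Where $V$ occurs, it is a further parameter: a unitary on $\mathcal H_0$ commuting with $A,B,H$.

Let $I$ be the set of triples $k=(m,n,l)$ with $m\in I_{\sigma_1}$, $n\in I_{\sigma_2}$ and $l\in\mathbb Z$, subject to two restrictions: $l=0$ for the plane and the disc, and $n=0$ in an exceptional type. In $\bigoplus_{k\in I}\mathcal H_0$, let $\eta_k$ denote $\eta$ placed in the $k$-th summand. On the span of the $\eta_k$ with $\eta\in\mathcal D[A,B,H]$, define
$$\begin{aligned}
t\,\eta_{mnl}&=(\kappa+q^{2m+2}A)^{1/2}\eta_{m+1,n,l},& K\eta_{mnl}&=q^{m-n-l/2}H\eta_{mnl},\\
s\,\eta_{mnl}&=(\kappa+q^{2n+2}B)^{1/2}\eta_{m,n+1,l},& u\,\eta_{mnl}&=\eta_{m,n,l+1}.
\end{aligned}\tag{7}$$
Here $u$ occurs only for the groups, and in an exceptional type $s$ is given by the table instead. Define $G$ by (6). With $y_1=tt^*-\kappa$, define the coordinates by
$$z=t\ \ \text{(disc)},\qquad z=q^{-1}t^{-1}\ \ \text{(plane)},\qquad c=q^{-1}uy_1^{-1/2},\ \ a=tc\ \ \text{(groups)}.\tag{8}$$

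The models of $\mathcal A_0$ are the restrictions of the plane models with $H=(AB^{-1})^{1/2}$ in type $(+,+)$ and $H=A^{1/2}$ in type $(+,0)$. Altogether there are $2+2+3+9+2=18$ series.

**Theorem 1.** *For each of the five algebras:*

*(a) Every model is a well-behaved \*-representation.*

*(b) If $\pi$ is well-behaved, then $\pi^\circ(x)=\pi(x^*)^*|_{\mathcal D[Y]}$ defines a \*-representation on $\mathcal D[Y]$. It is unitarily equivalent to a direct sum of models, at most one of each type.*

*(c) Two nonzero models are unitarily equivalent if and only if they have the same type and unitarily equivalent parameters. A model is irreducible if and only if $\dim\mathcal H_0=1$.*

As in [SW], the classification concerns the action of the generators and leaves the choice of domain open. Part (b) makes this precise. Since $\pi(x)\subset\pi^\circ(x^*)^*$, the given representation acts on its own domain, componentwise, by the formulas of the models.

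## 3. Decoupling

In this section we work in any \*-algebra containing an image of $\mathcal O$ in which $t$ is defined.

**Lemma 1.** *We have $t^*t-q^2tt^*=\kappa(1-q^2)$, and for $x\in\mathcal O$,*
$$x\triangleleft G=q\nu\,\big(\theta(x)\,t-t\,\theta^{-1}(x)\big).\tag{9}$$

*Proof.* For the groups, (2) gives
$$t^*t=\kappa+(c^*c)^{-1},\qquad tt^*=\kappa+q^{-2}(c^*c)^{-1}.\tag{10}$$
The same holds for the plane with $z^*z$ in place of $c^*c$. This proves the first identity, which for the disc is the definition.

Let $\delta(x)$ be the right side of (9). Both sides of (9) obey the Leibniz rule
$$\delta(xx')=\delta(x)\theta^{-1}(x')+\theta(x)\delta(x'),$$
so it suffices to check generators. We use $\nu(1-q^2)=q^{1/2}$.

*Disc:* $\delta z=\nu(q^2-1)z^2=-q^{1/2}z^2$ and $\delta z^*=\nu(z^*z-q^2zz^*)=q^{1/2}$.

*Plane:* $\delta z=\nu(q^{-1}-q)=q^{-1/2}$ and $\delta z^*=\nu(qz^*z^{-1}-q^{-1}z^{-1}z^*)=0$.

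*Groups:* $tx=qxt$ for $x=a,c,c^*$. Hence $\delta a=\delta c^*=0$ and $\delta c=q\nu(q^{-3/2}-q^{1/2})a=a$. Finally, $\delta a^*=q^{1/2}\nu(a^*a-aa^*)c^{-1}=\kappa qc^*$. ∎

**Lemma 2.** *Let $K$ be invertible and hermitian, with $KxK^{-1}=\theta(x)$ on $\mathcal O$, and let $G$ and $s$ be related by (6). Then (1) and (3) hold if and only if*
$$Ks=q^{-1}sK,\qquad s\text{ commutes with }\mathcal O,\qquad s^*s-q^2ss^*=\kappa(1-q^2).\tag{11}$$

*Proof.* Since $Kt=qtK$, the relation $KG=qGK$ is equivalent to the first condition. Assume it. By (6) and (9),
$$KxG-qGxK=x\triangleleft G-q\nu\,K[x,s^*]K.$$
So (3) is equivalent to the second condition. Assume that too. Then $K^{-1}t^*$ commutes with $Ks^*$, since both products equal $qt^*s^*$. The mixed terms in $[G^*,G]$ therefore cancel, leaving
$$[G^*,G]=q\gamma^2\big(K^{-2}(t^*t-q^2tt^*)-K^2(s^*s-q^2ss^*)\big).\tag{12}$$
By Lemma 1, the second relation in (1) is equivalent to the third condition. ∎

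## 4. Passing to the spectral domain

The next two lemmas settle all questions about domains.

**Lemma 3.** *Let $Y=(y_i)$ and $Y'=(y_i')$ be finite strongly commuting self-adjoint families. Suppose $x:\mathcal D[Y]\to\mathcal D[Y']$ is closable and $y_i'x=p_ixy_i$ with $p_i>0$. Then $f(Y')x=xf(pY)$ for every Borel function $f$ for which both sides are defined.*

*Proof.* By the closed graph theorem, $x$ is bounded on $P_j\mathcal H$. The bounded operator $P'_kxP_j$ intertwines the bounded self-adjoint operators $p_iy_iP_j$ and $y_i'P_k'$, and hence their joint spectral measures. Let $k\to\infty$, and truncate $f$ if it is unbounded. ∎

**Lemma 4.** *If $\pi$ is well-behaved, then $\pi^\circ$ is a \*-representation on $\mathcal D[Y]$ in which $Y$ acts by the given self-adjoint operators. In it, $z,z^*$ are bijective if $\kappa=0$, and $c,c^*$ are bijective for the groups.*

*Proof.* For any algebra element $g$, put $g^\circ=\pi(g^*)^*$. Call $x$ *good* if $x^\circ$ is defined on $\mathcal D[Y]$ and maps it into itself. For good $x$, $\eta\in\mathcal D[Y]$ and $\varphi\in\mathcal D$,
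$$\langle\pi((gx)^*)\varphi,\eta\rangle=\langle\pi(g^*)\varphi,x^\circ\eta\rangle.$$
Hence
$$(gx)^\circ\eta=g^\circ x^\circ\eta,\quad\text{each side being defined if the other is.}\tag{13}$$
So the good elements form an algebra on which $\pi^\circ$ is a homomorphism. When $K$ is present, $\bar K$ has dense range and is therefore injective. Thus $K^{\pm1}$ are good.

Let $x\in Z$. Then $\mathcal D[Y]\subset D(|\bar x|)=D(\bar x)$; for $x=a$ use $\|a\varphi\|^2=\|\varphi\|^2+\kappa\|c\varphi\|^2$. In particular, each $\bar xP_j$ is bounded. By (W2), for each $j$ there is a $j'$ such that
$$\bar xP_j=P_{j'}\bar xP_j,\qquad P_j\bar x\subset P_j\bar xP_{j'}.$$
Thus $\bar x$ and $\bar x^*$ both map $P_j\mathcal H$ into $P_{j'}\mathcal H$. So $x$ and $x^*$ are good, and they act as $\bar x$ and $\bar x^*$. Consequently $\pi^\circ$ is a \*-representation of the \*-algebra generated by $Z$ and $K^{\pm1}$, and $Y$ acts as asserted. This finishes the disc.

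For $SU_q(1,1)$, the operator $\bar c$ is injective because $\pi(c^*)\mathcal D=\mathcal D$. So $c^*c=cc^*$ is bijective on $\mathcal D[Y]$, and so are $c$ and $c^*$. By (13), their inverses are good.

For $\kappa=0$, suppose $\eta\in\mathcal D[Y]$ and $z\eta=0$. Then also $z^*\eta=0$. The elements $zX$ and $Xz$ are affine in $N$, so (4) and (13) give
$$\|\eta\|^2=\langle\eta,(X^*z^*)^\circ\eta\rangle-q^2\langle(Xz)^\circ\eta,\eta\rangle=0.$$
Thus $z^*z=q^2zz^*$ is injective, hence bijective, on $\mathcal D[Y]$. The same follows for $z$ and $z^*$, and in the group case for $c=az$ and $c^*$. By (13), $X$ and $X^*$ are good. They act as $z^{-1}(N+\gamma)$ and its adjoint. ∎

## 5. Proof of Theorem 1

We postpone $\mathcal A_0$ to Step 5.

**Step 1: change of generators.** Work in $\pi^\circ$, where $t$ and $s$ are defined by Lemma 4. Put $y_1=tt^*-\kappa$ and $y_2=ss^*-\kappa$. By Lemmas 1 and 2,
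$$t^*t=\kappa+q^2y_1,\quad s^*s=\kappa+q^2y_2,\quad [t,s]=[t,s^*]=0,\quad Kt=qtK,\quad Ks=q^{-1}sK.\tag{14}$$
In particular, $y_1t=q^2ty_1$ and $y_2s=q^2sy_2$.

For $\kappa=0$, equation (6) gives $N=-\gamma t^{-1}Ks^*K$, so
$$z^*z=q^{-2}y_1^{-1},\qquad N^*N=(q\gamma)^2K^4y_2y_1^{-1}.\tag{15}$$
By (10), (14) and (15), the families $Y$ and $(y_1,y_2,K)$ are related by an invertible monomial substitution. Hence $y_1,y_2,K$ have strongly commuting self-adjoint closures, and $\mathcal D[y_1,y_2,K]=\mathcal D[Y]$. Except for the disc, $y_1$ is positive and injective.

For the groups, put $u=c(c^*c)^{-1/2}$. Using Lemma 3 and the relations $tc=qct$, $tc^*=qc^*t$, we obtain
$$u\text{ is unitary},\qquad [u,t]=[u,s]=0,\qquad Ku=q^{-1/2}uK.\tag{16}$$
The original generators are recovered by (6) and (8).

This change of generators can be reversed, which proves (a). A model satisfies (14) and (16) by inspection, with $y_1=q^{2m}A$ and $y_2=q^{2n}B$ on the $k$-th summand. The operators (8) then satisfy the coordinate relations. For the groups, put $r=q^{-1}y_1^{-1/2}$ and note that
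$$tr=qrt,\qquad a^*a=r^2t^*t=1+\kappa r^2,\qquad aa^*=q^2r^2tt^*=1+\kappa q^2r^2.$$
Since $K$ implements $\theta$, Lemma 2 shows that the model is a \*-representation. Its domain is $\mathcal D[y_1,y_2,K]=\mathcal D[Y]$, on which the members of $Y$ are essentially self-adjoint. So (W0) and (W1) hold, and Lemma 3 gives (W2).

**Step 2: the spectrum.** Let $(x,y)$ be $(t,y_1)$ or $(s,y_2)$. Then $y\ge-\kappa$. By Lemma 3, for every Borel set $M$,
$$x\,1_M(y)\,x^*=1_{q^2M}(y)\,(\kappa+y).$$
So if $M$ has spectral measure zero, then so does $q^2M\setminus\{-\kappa\}$. For $\kappa=1$, start from $M=(-\infty,-1)$ and iterate. This shows that the negative part of the spectral measure is carried by $\Sigma_-=\{-q^{2m}:m\ge0\}$. Put $\Sigma_0=\{0\}$ and $\Sigma_+=(0,\infty)$.

By Lemma 3, the signs of $y_1$ and $y_2$ commute with all generators. We may therefore assume that they are constants $\sigma_1,\sigma_2$. The pair $(\sigma_1,\sigma_2)$ is one of the listed types, and the joint spectral measure of $(y_1,y_2,K)$ is carried by
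$$\Sigma=\Sigma_{\sigma_1}\times\Sigma_{\sigma_2}\times(\mathbb R\setminus\{0\}).$$

In an exceptional type, $s^*s=ss^*=\kappa$. If $\kappa=0$, then $s=0$. If $\kappa=1$, put $V=su^{-2}$ for the group and $V=st$ for the disc. By (14) and (16), $V$ is a unitary commuting with all generators.

**Step 3: the decomposition.** Let $k=(m,n,l)\in I$ act by
$$k\cdot(\alpha,\beta,\chi)=(q^{2m}\alpha,\ q^{2n}\beta,\ q^{m-n-l/2}\chi).$$
*The sets $k\cdot\Omega$, $k\in I$, form a locally finite partition of $\Sigma$.* Indeed, a nonzero first coordinate determines $m$, and a nonzero second coordinate determines $n$. At most one free index remains. The interval $L$ was chosen so that the third coordinate determines it.

Let $\mathcal H_k$ be the spectral subspace of $k\cdot\Omega$, so that $\mathcal H=\bigoplus_k\mathcal H_k$. Put
$$w_1=t(\kappa+q^2y_1)^{-1/2},\qquad w_2=s(\kappa+q^2y_2)^{-1/2},\qquad w_3=u,$$
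omitting $w_2$ or $w_3$ when its index is restricted to zero. These are commuting isometries. By Lemma 3, $w_i$ maps $\mathcal H_k$ into $\mathcal H_{k+e_i}$, where $e_i$ is the $i$-th unit vector.

Each of these maps is onto. For $w_3$ this is clear. For $i=1,2$, the range of $w_i$ is closed and contains the range of $\kappa+y_i$, which is injective on $\mathcal H_{k+e_i}$ for every $k\in I$.

For $\eta\in\mathcal H_0$, put
$$\eta_{mnl}=w_1^mw_2^nw_3^l\,\eta.$$
This identifies $\mathcal H$ with $\bigoplus_{k\in I}\mathcal H_0$. Let $A,B,H$ be the restrictions of $y_1,y_2,K$ to $\mathcal H_0$, and restrict $V$ likewise. On the $k$-th summand, $y_1,y_2,K$ act as $q^{2m}A$, $q^{2n}B$, $q^{m-n-l/2}H$. The definitions of the $w_i$ now read exactly as (7). By local finiteness, $\mathcal D[Y]$ is the domain of the model. This proves (b).

**Step 4: intertwiners.** Let $T$ be a bounded operator intertwining two models and mapping domain into domain. By Lemma 3 it intertwines the spectral measures of $(y_1,y_2,K)$, so it vanishes unless the types agree. If they agree, $T$ respects the summands $\mathcal H_k$ and intertwines the $w_i$ and $V$. Hence
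$$T\eta_k=(T_0\eta)_k,$$
where $T_0$ intertwines the parameters. Conversely, every such $T_0$ defines an intertwiner.

Taking $T$ unitary gives the equivalence criterion. Taking $T$ to be a projection shows that a model is irreducible exactly when its family of parameters is. The parameters are commuting normal operators, so this means $\dim\mathcal H_0=1$. This proves (c).

**Step 5: the algebra $\mathcal A_0$.** On $\mathcal D[Y]$, define the missing generator by
$$K=(q\gamma)^{-1}|N|\ \text{ on }(\ker|N|)^\perp,\qquad K=(q|z|)^{-1}\ \text{ on }\ker|N|.$$
Adding $K$ to $Y$ does not change $\mathcal D[Y]$. By (5) and Lemma 3, $Kz=q^{-1}zK$ and $KN=NK$. Since $X=z^{-1}(N+\gamma)$, also $KX=qXK$. With $G=q^{-1/2}XK^{-1}$, the relations (4) become (1) and (3).

Thus $\pi^\circ$ extends to the cross product of the plane. The extension has the same intertwiners, because $K$ is a function of $Y$. By (15), the definition of $K$ is equivalent to $K=(y_1/y_2)^{1/2}$ on the first subspace and $K=y_1^{1/2}$ on the second. These conditions say that $H=(AB^{-1})^{1/2}$ and $H=A^{1/2}$, respectively. So (a)–(c) follow from the plane case. ∎

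## 6. Invariant functionals and Heisenberg representations

Let $\mathcal F$ be the \*-algebra generated by $t$, the algebra of locally bounded Borel functions $f(y)$, and, for the groups, a central unitary $u$, subject to
$$tt^*=\kappa+y,\qquad t^*t=\kappa+q^2y,\qquad f(y)\,t=t\,f(q^2y).$$
The variable $y$ ranges over $\mathbb R\setminus\{0\}$ for the disc and over $(0,\infty)$ otherwise. Formulas (8), with $y_1=y$, map $\mathcal O$ into $\mathcal F$. Extend $\theta$ to the automorphism that fixes every $f(y)$ and multiplies $t,t^*,u$ by $q,q^{-1},q^{-1/2}$. Let $\mathcal F_0$ be the ideal generated by the functions of compact support.

Let $\rho$ be a finite positive Borel measure on $J$, where $J=\{-1\}\cup(q^2,1]$ for the disc and $J=(q^2,1]$ otherwise. For $\alpha\in J$, represent the generators by matrices indexed by $I_{\operatorname{sgn}\alpha}$, whose only nonzero entries are
$$t_{m+1,m}=(\kappa+q^{2m+2}\alpha)^{1/2},\qquad f(y)_{mm}=f(q^{2m}\alpha).$$
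Each $x\in\mathcal F$ then has matrix entries $\sum_lx^l_{mn}(\alpha)u^l$. For $x\in\mathcal F_0$, the functions $x^l_{mn}$ are bounded and only finitely many are nonzero. Entries outside the index set count as zero. Define
$$h(x)=\sum_nq^{-2n}\int_Jx^0_{nn}\,d\rho\qquad(x\in\mathcal F_0).$$

The *Heisenberg representation* acts on $\mathcal F_0$ modulo null vectors, with inner product $\langle x,x'\rangle=h(x'^*x)$. The coordinates act by left multiplication, and $g\in U$ acts by $x\mapsto x\triangleleft S^{-1}(g)$.

**Theorem 2.** *Formula (9) and $x\triangleleft K^{-1}=\theta(x)$ make $\mathcal F$ a right $U$-module \*-algebra, extending the action on $\mathcal O$. The functional $h$ is positive and invariant. Its Heisenberg representation is unitarily equivalent, on a core, to the model with*
$$\mathcal H_0=L^2(J,\rho),\qquad A=B=\text{multiplication by }\alpha,\qquad H=1.$$
*For the disc, this means the direct sum of its parts of types $(-,-)$ and $(+,+)$.*

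*Proof.* On the vector space $\mathcal F$, let $t,t^*$ act by left multiplication, and put
$$Kx=\theta(x),\qquad sx=q\,xt^*,\qquad s^*x=q^{-1}xt.$$
Left and right multiplications commute, and $s^*sx=xt^*t$, $ss^*x=xtt^*$. So (14) and its formal adjoints hold. By the purely algebraic calculation (12), formula (6) and its formal adjoint define a left $U$-module structure $\Pi$.

Put $x\triangleleft g=\Pi(S(g))x$. This is a right action, given by
$$x\triangleleft G=q\nu\big(\theta(x)t-t\theta^{-1}(x)\big),\qquad x\triangleleft G^*=\nu\big(\theta(x)t^*-t^*\theta^{-1}(x)\big).$$
Both maps obey the Leibniz rule in Lemma 1, and $(x\triangleleft G)^*=-q\,x^*\triangleleft G^*$. So the module \*-algebra axioms hold on generators of $U$, and hence on $U$. The action preserves $\mathcal F_0$, and by Lemma 1 it extends the action on $\mathcal O$.

The matrix formula for $h$ gives $h\circ\theta=h$, $h(x^*)=\overline{h(x)}$ and $h(xt)=q^2h(tx)$. Therefore
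$$h(x\triangleleft G)=q\nu\big(q^{-1}h(xt)-q\,h(tx)\big)=0.$$
Taking adjoints gives the same for $G^*$, so $h$ is invariant.

Next,
$$h(x^*x)=\sum_{m,n,l}\int_J\big|q^{-n}x^l_{mn}\big|^2\,d\rho.$$
So $h$ is positive, and $W:x\mapsto(q^{-n}x^l_{mn})_{mnl}$ is an isometry into the model space.

The range of $W$ consists of all finitely supported families of bounded functions. To see this, take $f$ vanishing outside $q^{2n}J$. The element $u^lt^{m-n}f(y)$, or $u^l(t^*)^{n-m}f(y)$ if $m<n$, has only the $(m,n,l)$ entry. That entry is $f(q^{2n}\alpha)$ times a weight bounded above and away from zero. The range is a core, since each operator of the model is bounded on each summand.

Finally, the Heisenberg action of $U$ is $\Pi$, by definition. Under $W$:

- left multiplication by $t$ raises $m$, with weight $(\kappa+q^{2m+2}\alpha)^{1/2}$;
- the map $x\mapsto qxt^*$ raises $n$, with weight $(\kappa+q^{2n+2}\alpha)^{1/2}$;
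- multiplication by $u$ raises $l$;
- $\theta$ multiplies by $q^{m-n-l/2}$.

The starred operators are the corresponding lowering operators. These are the formulas (7) with $A=B=\alpha$ and $H=1$. ∎

## 7. Translation into the notation of [SW]

**The series.** The lists in [SW] partly use other cross-sections $\Omega$. Their translates also form locally finite partitions of $\Sigma$, so Section 5 applies to them unchanged.

Write $A',B',H'$ for the parameters in [SW]. Throughout, $H=\epsilon H'$ (with $\epsilon=1$ where they have no sign) and $V=-v$. Our $\eta_{mnl}$ is $(-1)^n$ times their vector with the index given below, where a separate entry $n$ is dropped in exceptional types.

- **Disc.** Their labels I, II, III mean $\sigma_1=-,+,0$, and their labels 1, 2, 3 mean $\sigma_2=-,+,0$. The cross-section is ours, with $A=A_1$ and $B=A_2$ in positive types. The index is $(m,n)$, or $(m-n,n)$ in series III. Their weight $\alpha_k(A)$ must here be read as $(1+q^{2k}A)^{1/2}$, as in their §4.5.

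- **$SU_q(1,1)$.** The series I.1, I.2, I.3 have $\sigma_2=-,+,0$. The cross-section is $|c|\in(q,1]$ and $|K|\in(q^{1/2},1]$, together with $y_2^{1/2}\in[q,1)$ in I.2. Here $A=(qA')^{-2}$, and $B=B'^2$ in I.2. The index is $(-m,n,m-l)$.

- **The three algebras with $\kappa=0$.** The series I, II have $\sigma_2=0,+$. The cross-section is $|z|\in(q,1]$, together with $|N|\in(q,1]$ in II and $|K|\in(q^{1/2},1]$ for $E_q(2)$. It is a cross-section because $k$ multiplies $|z|,|N|,K^2$ by $q^{-m},q^{m-n-l},q^{2m-2n-l}$, a unimodular change of exponents. By (15), $A=(qA')^{-2}$, and $B=AB'^2(q\gamma H^2)^{-2}$ in II. The index is $(m,n)$, except that for $E_q(2)$ it is $(m,l)$ in I and $(m,n+l,-l)$ in II.

**The function algebras.** For the disc, their variable $y$ is our $-q^2y$. Otherwise their $r$ is $(q^2y)^{-1/2}$. In terms of the unitary $w=t(\kappa+q^2y)^{-1/2}$, their shift generator is $w^{-1}$ for the plane, $(uw)^{-1}$ for $E_q(2)$, and $uw$ for $SU_q(1,1)$. These substitutions identify their function algebras and actions with ours. The measures defining their functionals scale by $q^{-2}$ under $y\mapsto q^2y$, so those functionals have the form $h$.

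**The Heisenberg representations.** Let $Q$ be the multiplication operator used in [SW], and choose $\beta\in\mathbb Z$ with $q^{-\beta}\gamma\in(q,1]$. In Theorem 2 we have $y_2/y_1=q^{2n-2m}$ and $K=q^{m-n-l/2}$. For $\kappa=0$, (15) then gives $|N|=q\gamma\,q^{m-n-l}$. Restricting to their cross-sections yields:

| space | Heisenberg representation |
|---|---|
| disc | $(I.1)_1\oplus(II.2)_{Q,Q,1}$ |
| $SU_q(1,1)$ | $(I.2)_{Q,\;qQ^{-1},\;1,\;1}$ |
| $E_q(2)$ | $(II)_{Q,\;q^{-\beta}\gamma,\;1,\;1}$ |
| plane | $(II)_{Q,\;q^{-\beta}\gamma,\;q^{-\beta-1}}$ |

These are the three propositions of [SW, §§3.5, 4.4, 4.5]; the series I.2 is labelled II in the second of them.

There is one correction. For the plane, the arXiv version of [SW] prints $H'=1$. But $|N|K^{-1}$ equals $B'H'^{-1}$ in their series II and equals $q\gamma$ in the Heisenberg representation. So $B'=q^{-\beta}\gamma$ forces $H'=q^{-\beta-1}$.
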